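\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Ao}{\mathcal{A}_{\circ}}
\newcommand{\Znu}{\mathbb{Z}^{\nu}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vH}{\operatorname*{v.H.\,lim}_{I\to\infty}}

\title{A Finite-Volume Proof of the Equivalence of the KMS Condition
and the Variational Principle\\ for Fermion Lattice Systems}
\author{Claude}
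\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Araki and Moriya that,
for translation invariant states of a Fermion or spin lattice system,
the KMS condition is equivalent to the variational principle. The
assumptions are theirs; in particular, no decay of the potential is
required.

The differential KMS condition is written as a family of inequalities
which are linear in the state. A weighted sum of finitely many of them
bounds the excess free energy of a finite region by its surface energy,
and this gives the variational principle. Conversely, each inequality
follows by comparing a solution of the variational principle with the
Gibbs state of a slightly perturbed Hamiltonian in a finite region.
\end{abstract}

\section{Introduction}

We consider two characterizations of translation invariant equilibrium
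states of lattice systems, the KMS condition and the variational
principle. For spin systems with suitably decaying potentials, Lanford
and Robinson \cite{LR} derived the first from the second, and Araki
\cite{Ar} proved the converse. Araki and Moriya \cite{AM} obtained the
equivalence for both Fermions and spins, with assumptions on the
dynamics alone. Recent work such as \cite{JPS} relies on their result.
Our purpose is to give a short proof of it.

Let $\Al$ be the CAR algebra generated by the annihilation operators
$a_x$, $x\in\Znu$. Let $\Al(I)$ be the $C^*$-subalgebra generated by the
$a_x$ with $x\in I$, and $\Ao$ the union of the $\Al(I)$ over finite $I$.
The lattice translations are denoted by $\tau_x$. Even and odd refer to
the automorphism $\Theta$ given by $\Theta(a_x)=-a_x$. Let $\alpha_t$ be
a strongly continuous one-parameter group of $*$-automorphisms of $\Al$
with generator $\delta_\alpha$. We number the assumptions as in \cite{AM}.
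\begin{itemize}
\item[(II)] $\Ao$ is contained in the domain $D(\delta_\alpha)$.
\item[(III)] $\Ao$ is a core for $\delta_\alpha$.
\item[(IV)] $\alpha_t\tau_x=\tau_x\alpha_t$ for all $t$ and $x$.
\end{itemize}
Assumption (I) of \cite{AM}, the evenness of $\alpha_t$, is not a
hypothesis of the theorems.

Under (II) and (IV), the dynamics determines a unique standard potential
$\Phi$, with internal energies $U(I)$ and surface energies $W(I)$. These
are constructed in \S\ref{sec:pot}. For finite $I$, let $\Tr_I$ be the
matrix trace of the full matrix algebra $\Al(I)$, and $S_I(\vp)$ the von
Neumann entropy of the restriction of a state $\vp$ to $\Al(I)$. Fix
$\beta\in\mathbb{R}$. The pressure, the mean energy and the mean entropy
are the van Hove limits
\begin{gather*}
P(\beta\Phi)=\vH\frac{\log\Tr_I e^{-\beta U(I)}}{|I|},\\
e_\Phi(\vp)=\vH\frac{\vp(U(I))}{|I|},\qquad
s(\vp)=\vH\frac{S_I(\vp)}{|I|}.
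\end{gather*}
A translation invariant state $\vp$ solves the variational principle if
these limits exist and
\begin{equation}\label{eq:VP}
P(\beta\Phi)=s(\vp)-\beta e_\Phi(\vp).
\end{equation}
The result of \cite{AM} consists of the following two statements.

\begin{thmA}
Assume {\rm(II)} and {\rm(IV)}. Then every translation invariant
$(\alpha_t,\beta)$-KMS state solves \eqref{eq:VP}.
\end{thmA}

\begin{thmB}
Assume {\rm(II)}, {\rm(III)} and {\rm(IV)}. Then every translation
invariant state which solves \eqref{eq:VP} is an
$(\alpha_t,\beta)$-KMS state.
\end{thmB}

\begin{rem}
Our proof also covers spin systems, and systems with several Fermions
and spins at each site. See \S\ref{sec:disc}.
\end{rem}

The proof relates the differential KMS (dKMS) condition on $\Ao$ to the
excess free energy
\begin{equation}\label{eq:D}
D_I(\vp)=\log\Tr_I e^{-\beta U(I)}-S_I(\vp)+\beta\vp(U(I)).
\end{equation}
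For a translation invariant state $\vp$ the steps are as follows.
\begin{itemize}
\item[(1)] Variational principle $\Leftrightarrow$ $D_I(\vp)=o(|I|)$
(Corollary \ref{cor:VP}).
\item[(2)] KMS $\Rightarrow$ dKMS, and conversely under (III)
(Corollary \ref{cor:KMS}).
\item[(3)] dKMS $\Rightarrow$ $D_I(\vp)\le 2|\beta|\,\|W(I)\|=o(|I|)$
(Proposition \ref{pro:A} and Lemma \ref{lem:W}).
\item[(4)] $D_I(\vp)=o(|I|)$ $\Rightarrow$ dKMS
(Proposition \ref{pro:B}).
\end{itemize}

The simplification lies in Steps (3) and (4). In \cite{AM}, the bound in
(3) is obtained for KMS states through the Gibbs condition of \cite{AI}.
This requires modular theory, perturbation of states, and the
monotonicity of relative entropy on von Neumann algebras. Here the bound
is a finite sum of dKMS inequalities. For Theorem B, \cite{AM} uses strong
subadditivity, product extensions of states, a separable Banach space of
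potentials, Mazur's theorem, and the theorem of \cite{LR} on tangent
functionals. Here all of these are replaced by the Gibbs inequality for
matrices. Apart from elementary facts about matrices and the CAR algebra,
we quote one result, the Roepstorff--Araki--Sewell theorem on abstract
$C^*$-dynamical systems. It gives Step (2), and is also quoted in \cite{AM}.

There are other known links between the dKMS inequalities and free
energy. One is local thermodynamical stability \cite{AS,Se,AM2}, which
uses the conditional entropy of a region relative to its infinite
complement. Another, for spin systems, is the derivation of the
inequalities from the variational principle by Fannes and Verbeure
\cite{FV}, through dissipative perturbations of the state. We need
neither conditional entropy nor a dissipative evolution.

Several ideas below are borrowed. Testing the dKMS inequalities on rank
one operators is the usual way to identify the Gibbs state of a matrix
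algebra, and their use for a subsystem is studied in \cite{FW}. The
comparison state in Step (3) is of the kind used in local stability
arguments. In Step (4), the idea of perturbing the interaction comes from
\cite{LR}, and estimating an expectation by a small source term is the
familiar convexity argument associated with Griffiths \cite{Gr}. Our
observation is that the linearized dKMS expression can itself serve as
the source term, so that differentiability of the pressure plays no role.
The statements of \S\S\ref{sec:alg}--\ref{sec:lim} are, up to formulation,
in \cite{AM}, as is the method of Lemma \ref{lem:W}. We prove them all,
so that no result of \cite{AM} is assumed.

\section{Fermion Lattice Systems}\label{sec:alg}

\subsection{Conditional Expectations}

The Majorana operators $a_x+a_x^*$ and $i(a_x-a_x^*)$, $x\in\Znu$, are
mutually anticommuting self-adjoint unitaries. A \emph{monomial} is a
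product of distinct Majorana operators in a fixed order, the empty
product being $\one$. Its \emph{support} is the set of sites which occur
in it. Every monomial other than $\one$ anticommutes with some Majorana
operator, so the tracial state $\tr$ of $\Al$ vanishes on it. Hence, for
finite $L$, the monomials supported in $L$ form an orthonormal basis of
$\Al(L)$ for the inner product $\tr(X^*Y)$.

For any $I\subset\Znu$, let $E_I$ be the linear map on $\Ao$ which fixes
the monomials supported in $I$ and annihilates the others. On $\Al(L)$,
$L$ finite, it is the orthogonal projection onto the subalgebra
$\Al(I\cap L)$, that is, the trace preserving conditional expectation.
Thus $E_I$ extends to a $*$-preserving, trace preserving contraction of
$\Al$, with $E_I(AXB)=AE_I(X)B$ for $A,B\in\Al(I)$. Checking on monomials,
we find
\begin{equation}\label{eq:E}
E_IE_J=E_{I\cap J},\quad E_\emptyset=\tr(\cdot)\one,\quad
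\Theta E_I=E_I\Theta,\quad \tau_xE_I=E_{I+x}\tau_x .
\end{equation}
In particular $\tr(AB)=\tr(A)\tr(B)$ if $A$ and $B$ are localized in
disjoint sets. For every $X\in\Al$ we have, in norm,
\begin{equation}\label{eq:Elim}
\lim_{J\nearrow\Znu}E_JX=X,\qquad
\lim_{x\to\infty}E_J\tau_xX=\tr(X)\one\quad(J\text{ finite}),
\end{equation}
since both statements are clear for $X\in\Ao$.

From now on $I,J,K,L$ denote finite sets. Let $\Gamma_I$ be the finite
group generated by the Majorana operators at the sites of $I$. It spans
$\Al(I)$.

\begin{lem}\label{lem:comm}
An even $X\in\Al$ commutes with $\Al(I)$ if and only if $E_{I^c}X=X$.
\end{lem}

\begin{proof}
An even monomial $m$ anticommutes with the Majorana operators which occur
in it and commutes with the others. So $gmg^*=\chi(g)m$ for a character
$\chi$ of $\Gamma_I$, which is trivial exactly when $m$ is supported in
$I^c$. By linearity and continuity,
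$E_{I^c}X=|\Gamma_I|^{-1}\sum_{g\in\Gamma_I}gXg^*$ for all even $X$.
The assertion follows.
\end{proof}

\subsection{Translation Invariance and Evenness}

Throughout the paper, $\delta:\Ao\to\Al$ is a $*$-derivation commuting
with all $\tau_x$. When a dynamics satisfying (II) and (IV) is given,
$\delta$ is the restriction of $\delta_\alpha$ to $\Ao$.

\begin{lem}\label{lem:even}
{\rm(1)} Every translation invariant state $\vp$ is even.
{\rm(2)} $\delta$ commutes with $\Theta$.
\end{lem}

\begin{proof}
(1) Let $X\in\Ao$ be odd and self-adjoint, and let $X_1,\dots,X_n$ be
translates of $X$ localized in disjoint sets. They anticommute, so
$n^2\vp(X)^2\le\|(\sum X_j)^2\|=\|\sum X_j^2\|\le n\|X\|^2$.
As $n$ is arbitrary, $\vp(X)=0$.

(2) Let $c$ be a Majorana operator at the origin and $b$ the even part of
$\delta c$. It suffices to show $b=0$, for then the derivations $\delta$
and $\Theta\delta\Theta$ agree on generators of $\Ao$. Let $c_x=\tau_xc$
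with $x\neq0$. Apply $\delta$ to $cc_x+c_xc=0$, take the odd part, and
multiply by $c_x$ on the right. The result is
\[
b+c_xbc_x+[c,\tau_x(bc)]=0 .
\]
Let $0\in J$ and $x\notin J$. Conjugation by $c_x$ changes monomials only
by signs and fixes the even ones supported in $J$. Applying $E_J$
therefore gives $2E_Jb+[c,E_J\tau_x(bc)]=0$. Now let $x\to\infty$ and
then $J\nearrow\Znu$. By \eqref{eq:Elim}, $b=0$.
\end{proof}

\section{Potential}\label{sec:pot}

Let $\Pi_KX=\sum_m\tr(m^*X)m$, where $m$ runs over the monomials with
support exactly $K$. Then $E_J=\sum_{K\subset J}\Pi_K$, and $\Pi_K$
preserves evenness and self-adjointness.

\begin{df}
A standard potential is a family of even self-adjoint elements
$\Phi(K)\in\Al(K)$ such that $\Phi(\emptyset)=0$, $E_J\Phi(K)=0$ for
$J\subsetneq K$, and the norm limit
\begin{equation}\label{eq:H}
H(I)=\lim_{J\nearrow\Znu}\ \sum_{K\subset J,\ K\cap I\neq\emptyset}\Phi(K)
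\end{equation}
exists for each $I$. It corresponds to $\delta$ if $\delta A=i[H(I),A]$
for all $I$ and all $A\in\Al(I)$.
\end{df}

The condition involving $E_J$ says that $\Pi_K\Phi(K)=\Phi(K)$.

\begin{lem}\label{lem:pot}
Exactly one standard potential corresponds to $\delta$. It is translation
covariant, and
\begin{equation}\label{eq:HH}
\tau_xH(I)=H(I+x),\qquad H(I)=(1-E_{I^c})H(L)\quad(I\subset L).
\end{equation}
\end{lem}

\begin{proof}
We first show that there is a unique even $H(I)\in\Al$ with
\begin{equation}\label{eq:char}
\delta A=i[H(I),A]\quad(A\in\Al(I)),\qquad E_{I^c}H(I)=0 .
\end{equation}
We use the usual averaging formula
$iY=|\Gamma_I|^{-1}\sum_{g\in\Gamma_I}(\delta g)g^*$. The element $Y$ is
even by Lemma \ref{lem:even}. Substituting $ug$ for $g$, where
$u\in\Gamma_I$, gives $iY=(\delta u)u^*+iuYu^*$, that is,
$\delta u=i[Y,u]$. By Lemma \ref{lem:comm}, $H(I)=(1-E_{I^c})Y$ satisfies
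\eqref{eq:char}. By the same lemma, the difference of two even solutions
is both fixed and annihilated by $E_{I^c}$, and so vanishes. This
uniqueness implies $H(I)^*=H(I)$ and \eqref{eq:HH}.

Set $\Phi(K)=\Pi_KH(K)$, which is translation covariant. By \eqref{eq:HH}
with $L=I\cup K$, we have $\Pi_KH(I)=\Pi_KH(L)=\Phi(K)$ if $K$ meets $I$,
and $\Pi_KH(I)=0$ otherwise. Hence the sum in \eqref{eq:H} equals
$E_JH(I)$ and converges to $H(I)$. This proves existence. For any standard
potential corresponding to $\delta$, the limits \eqref{eq:H} are even,
satisfy \eqref{eq:char}, and give back $\Phi(K)=\Pi_KH(K)$. This proves
uniqueness.
\end{proof}

The internal energy and the surface energy are
\[
U(I)=\sum_{K\subset I}\Phi(K)=E_IH(I),\qquad W(I)=H(I)-U(I).
\]
From \eqref{eq:char} and \eqref{eq:H}, respectively, we obtain
\begin{gather}
E_I(\delta A)=i[U(I),A]\qquad(A\in\Al(I)),\label{eq:EU}\\
U(I\cup J)-U(I)-U(J)=E_{I\cup J}W(I)\qquad(I\cap J=\emptyset).
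\label{eq:UU}
\end{gather}

\section{Thermodynamic Limit}\label{sec:lim}

Put $I_J=\{x\in I;\ J+x\subset I\}$. A net of non-empty finite sets $I$
is a van Hove net if $|I_J|/|I|\to1$ for every $J$. Growing cubes are an
example. A van Hove limit is a common limit along all such nets.

\subsection{Surface Energy}

\begin{lem}\label{lem:W}
Let $h=H(\{0\})$. Then $\|U(I)\|\le|I|\,\|h\|$, and $\|W(I)\|/|I|\to0$
along every van Hove net.
\end{lem}

\begin{proof}
Let $I=\{x_1,\dots,x_n\}$ and $M_j=\{x_1,\dots,x_{j-1}\}^c$. By
\eqref{eq:E} we have the telescoping sum
$1-E_{I^c}=\sum_jE_{M_j}(1-E_{\{x_j\}^c})$. Applying it to $H(I)$ and using
\eqref{eq:HH}, we get $H(I)=\sum_jE_{M_j}\tau_{x_j}h$. This gives the first
assertion and, since $W(I)=(1-E_I)H(I)$, also
\[
\|W(I)\|\le\sum_{x\in I}\|(1-E_{I-x})h\| .
\]
Each term is at most $2\|h\|$. For $x\in I_J$ it is at most
$2\|h-E_Jh\|$, because $1-E_{I-x}$ annihilates $E_Jh$. So
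$\limsup\|W(I)\|/|I|\le2\|h-E_Jh\|$ for every $J$, and
\eqref{eq:Elim} completes the proof.
\end{proof}

\subsection{Pressure and Mean Energy}

For $G=G^*\in\Al(I)$, define the Gibbs state on the whole of $\Al$ by
\[
\psi_G(X)=\tr(e^{-G}X)/\tr(e^{-G}).
\]
It satisfies $\psi_G\circ E_I=\psi_G$, and it is even if $G$ is even. The
Gibbs inequality for matrices states that, for every state $\omega$,
\begin{equation}\label{eq:Gibbs}
S_I(\omega)-\omega(G)\le\log\Tr_Ie^{-G}=S_I(\psi_G)-\psi_G(G).
\end{equation}
It implies $D_I(\omega)\ge0$. It also implies, for self-adjoint
$G,G'\in\Al(I)$,
\begin{equation}\label{eq:Lip}
|\log\tr e^{-G}-\log\tr e^{-G'}|\le\|G-G'\| .
\end{equation}

\begin{pro}\label{pro:lim}
The limit $P(\beta\Phi)$ exists, and so does $e_\Phi(\vp)$ for every
translation invariant state $\vp$.
\end{pro}

\begin{proof}
Let $F(I)$ be either $\log\tr e^{-\beta U(I)}$ or $\vp(U(I))$, and let
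$\kappa=\max(1,|\beta|)$. Since $\Tr_I=2^{|I|}\tr$, it suffices to show
that $F(I)/|I|$ has a van Hove limit. The function $F$ is translation
invariant and $|F(I)|\le\kappa|I|\,\|h\|$. For disjoint $I$ and $J$, the
operators $U(I)$ and $U(J)$ commute and the trace factorizes. So
\eqref{eq:UU} and \eqref{eq:Lip} give
\[
|F(I\cup J)-F(I)-F(J)|\le\kappa\|W(I)\| .
\]
Tile $\Znu$ by translates of a cube $C$. Let $n$ be the number of tiles
contained in $I$, and $R$ the rest of $I$. Removing these tiles one at a
time, we obtain
\[
|F(I)-nF(C)|\le\kappa n\|W(C)\|+\kappa|R|\,\|h\| .
\]
As $R$ is disjoint from $I_{C-C}$, we have $|R|/|I|\to0$ along every van
Hove net. Hence all accumulation points of $F(I)/|I|$ along such nets lie
within $\kappa\|W(C)\|/|C|$ of $F(C)/|C|$. By Lemma \ref{lem:W}, this
distance is arbitrarily small for large $C$.
\end{proof}

Dividing \eqref{eq:D} by $|I|$, we obtain Step (1).

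\begin{cor}\label{cor:VP}
For a translation invariant state $\vp$, the limit $s(\vp)$ exists and
satisfies \eqref{eq:VP} if and only if $\vH D_I(\vp)/|I|=0$.
\end{cor}

\begin{rem}
It is known that $s(\vp)$ exists for every translation invariant state.
We do not use this fact. For KMS states, the existence is part of what we
prove.
\end{rem}

\section{KMS Condition}

A state $\vp$ is an $(\alpha_t,\beta)$-KMS state if
$\vp(A\alpha_{i\beta}(B))=\vp(BA)$ for all $A$ and all entire analytic $B$.
Below, an inequality for a complex number includes the assertion that the
number is real. We quote the following theorem, which holds for any
$C^*$-dynamical system \cite[Theorem 5.3.15]{BR}.

\begin{thm}[Roepstorff, Araki, Sewell]\label{thm:RAS}
A state $\vp$ is an $(\alpha_t,\beta)$-KMS state if and only if
\[
-i\beta\vp(A^*\delta_\alpha A)\ge
\vp(A^*A)\log\frac{\vp(A^*A)}{\vp(AA^*)}
\qquad\text{for all }A\in D(\delta_\alpha).
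\]
Here $u\log(u/v)$ is $0$ if $u=0$, and $+\infty$ if $u>0=v$.
\end{thm}

With these conventions, for all $u,v\ge0$,
\begin{equation}\label{eq:Leg}
u\log(u/v)=\sup_{\lambda>0}\{(1+\log\lambda)u-\lambda v\}.
\end{equation}
Thus the restriction of the above condition to $\Ao$ can be put in the
following linear form.

\begin{df}
For $A\in\Ao$ and $\lambda>0$, let
\[
Q_\lambda(A)=-i\beta A^*\delta A-(1+\log\lambda)A^*A+\lambda AA^* .
\]
A state $\vp$ satisfies the dKMS condition if $\vp(Q_\lambda(A))\ge0$ for
all such $A$ and $\lambda$.
\end{df}

\begin{cor}\label{cor:KMS}
Assume {\rm(II)} and {\rm(IV)}. Every $(\alpha_t,\beta)$-KMS state
satisfies the dKMS condition. Under {\rm(III)} the converse holds.
\end{cor}

\begin{proof}
Define $Q_\lambda(A)$ for $A\in D(\delta_\alpha)$ by the same formula with
$\delta_\alpha$. By Theorem \ref{thm:RAS} and \eqref{eq:Leg}, the KMS
condition means that $\vp(Q_\lambda(A))\ge0$ on $D(\delta_\alpha)$. As
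$Q_\lambda(A)$ is continuous in $A$ for the graph norm, it suffices to
verify this on a core.
\end{proof}

We shall use the matrix case in the following form.

\begin{lem}\label{lem:mat}
For $G=G^*\in\Al(I)$, $A\in\Al(I)$ and $\lambda>0$,
\[
\psi_G\bigl(A^*[G,A]-(1+\log\lambda)A^*A+\lambda AA^*\bigr)\ge0 .
\]
\end{lem}

\begin{proof}
Let $\{f_j\}$ be an orthonormal eigenbasis of $G$ with Gibbs weights
$q_j$, and put $r_{kj}=\lambda q_k/q_j$. The left-hand side equals
$\sum_{j,k}q_j|\langle f_k,Af_j\rangle|^2(r_{kj}-1-\log r_{kj})$, and
$r-1\ge\log r$ for $r>0$.
\end{proof}

\section{Equivalence of the Two Conditions}

\subsection{Variational Principle from the dKMS Condition}

\begin{pro}\label{pro:A}
If a state $\vp$ satisfies the dKMS condition, then
$D_I(\vp)\le2|\beta|\,\|W(I)\|$ for every $I$.
\end{pro}

\begin{proof}
Let $\sigma=\psi_{\beta U(I)}$. Write the density matrices of $\vp$ and
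$\sigma$ on the matrix algebra $\Al(I)$ in diagonal form as
\[
\sum_jp_j|e_j\rangle\langle e_j|\qquad\text{and}\qquad
\sum_kq_k|f_k\rangle\langle f_k| ,
\]
keeping only those $j$ with $p_j>0$. All $q_k$ are positive and the $f_k$
form a basis. Put $A_{kj}=|f_k\rangle\langle e_j|\in\Al(I)$ and
\[
\omega(X)=\sum_{j,k}q_k\,\vp(A_{kj}^*XA_{kj})\qquad(X\in\Al).
\]
Then $\omega$ is a state of $\Al$ which agrees with $\sigma$ on $\Al(I)$.
The projection
$\pi=\sum_{j,k}q_kA_{kj}^*A_{kj}=\sum_j|e_j\rangle\langle e_j|$ has
$\vp(\pi)=1$. So $\vp(\pi X)=\vp(X)$ for all $X\in\Al$, by the Schwarz
inequality.

Take the dKMS inequality for $A=A_{kj}$ and $\lambda=p_j/q_k$, multiply it
by $q_k$, and sum over $j$ and $k$. Since
$-iA^*\delta A=A^*H(I)A-A^*AH(I)$, the three terms of $Q_\lambda(A)$
contribute, in order,
\begin{gather*}
\beta\omega(H(I))-\beta\vp(H(I)),\\
-\sum_{j,k}q_kp_j(1+\log p_j-\log q_k)=-1+S_I(\vp)-S_I(\sigma),\\
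\sum_{j,k}p_j\,\vp(|f_k\rangle\langle f_k|)=1 .
\end{gather*}
Now insert $H(I)=U(I)+W(I)$, and use $\omega(U(I))=\sigma(U(I))$ and the
equality in \eqref{eq:Gibbs}. This gives
\[
0\le\beta(\omega-\vp)(H(I))+S_I(\vp)-S_I(\sigma)
=\beta(\omega-\vp)(W(I))-D_I(\vp).
\]
Since $\|\omega-\vp\|\le2$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
A translation invariant KMS state $\vp$ satisfies the dKMS condition by
Corollary \ref{cor:KMS}. By Proposition \ref{pro:A} and Lemma \ref{lem:W},
$0\le D_I(\vp)/|I|\to0$ along every van Hove net. Corollary \ref{cor:VP}
gives \eqref{eq:VP}.
\end{proof}

\subsection{The dKMS Condition from the Variational Principle}

\begin{pro}\label{pro:B}
Let $\vp$ be a translation invariant state with $D_I(\vp)/|I|\to0$ along
some van Hove net. Then $\vp$ satisfies the dKMS condition.
\end{pro}

\begin{proof}
A complex number $w$ is non-negative if and only if $\re(zw)\ge0$ for
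$z=1,i,-i$. Fix one such $z$, together with $A\in\Ao$ and $\lambda>0$. Let
$X$ be the even part of the self-adjoint part of $zQ_\lambda(A)$. Then
\begin{equation}\label{eq:X}
\omega(X)=\re\bigl(z\,\omega(Q_\lambda(A))\bigr)
\quad\text{for every even state }\omega .
\end{equation}
As $\vp$ is even by Lemma \ref{lem:even}, we have to show $\vp(X)\ge0$.

Let $\eta>0$. Choose $J$ so large that $A\in\Al(J)$ and that the even
self-adjoint element $B=E_JX$ satisfies $\|X-B\|\le\eta$. For $\eps>0$ and
$I$ in the given net, set
\[
V=\sum_{x\in I_J}\tau_xB\in\Al(I),\qquad G=\beta U(I)+\eps V,\qquad
\psi=\psi_G .
\]
The state $\psi$ is even. We estimate $\psi(V)$ from both sides.

\smallskip\noindent
\underline{Step 1.} Lower bound.
Let $x\in I_J$ and $A_x=\tau_xA\in\Al(I)$. By $\psi=\psi\circ E_I$ and
\eqref{eq:EU}, we have
$\psi(-iA_x^*\delta A_x)=\psi(A_x^*[U(I),A_x])$. So Lemma \ref{lem:mat}
for $G$ and $A_x$ reads
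\[
\psi(\tau_xQ_\lambda(A))+\eps\,\psi(A_x^*[V,A_x])\ge0 .
\]
Since $B$ is even, $\tau_yB$ commutes with $A_x$ unless $J+y$ meets
$J+x$, and this happens for at most $|J|^2$ values of $y$. Therefore
\[
\|A_x^*[V,A_x]\|\le M:=2|J|^2\|A\|^2\|B\| ,
\]
where $M$ is independent of $I$, $x$ and $\eps$. By \eqref{eq:X} for the
even state $\psi\circ\tau_x$, we get $\psi(\tau_xX)\ge-\eps M$. Replacing
$X$ by $B$ and summing over $x$,
\begin{equation}\label{eq:low}
\psi(V)\ge-|I_J|(\eta+\eps M).
\end{equation}

\smallskip\noindent
\underline{Step 2.} Upper bound.
The Gibbs inequality \eqref{eq:Gibbs} for $G$ and $\vp$ can be written as
$D_I(\psi)+\eps\psi(V)\le D_I(\vp)+\eps\vp(V)$. Here $D_I(\psi)\ge0$, and
$\vp(V)=|I_J|\vp(B)$ by translation invariance. Hence
\begin{equation}\label{eq:up}
\psi(V)\le|I_J|(\vp(X)+\eta)+\eps^{-1}D_I(\vp).
\end{equation}

Together, \eqref{eq:low} and \eqref{eq:up} give
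\[
\vp(X)\ge-2\eta-\eps M-\frac{D_I(\vp)}{\eps|I_J|}.
\]
The last term tends to $0$ along the net, because $|I_J|/|I|\to1$. We then
let $\eps\to0$, and finally $\eta\to0$, to obtain $\vp(X)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
A solution of \eqref{eq:VP} satisfies the dKMS condition by Corollary
\ref{cor:VP} and Proposition \ref{pro:B}. Under (III) it is a KMS state by
Corollary \ref{cor:KMS}.
\end{proof}

\section{Discussion}\label{sec:disc}

\noindent 1. \underline{\textbf{Spins and Several Fermions at Each Site}}

\smallskip
Additional Fermions at each site only add Majorana operators. For a spin
with $d$ states, add at each site the clock and shift matrices $u,v$,
regarded as even. The unitaries $u^kv^l$, $0\le k,l<d$, form an orthonormal
basis of the $d\times d$ matrices and commute up to $d$-th roots of unity,
and only $\one$ among them is central. Include them as factors in the
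monomials and as generators of $\Gamma_I$, which remains finite. All proofs
then apply, with the appropriate dimension in place of $2^{|I|}$.

For a pure spin system, $\Theta$ is the identity and Lemma \ref{lem:even}
is not needed. For a mixed system, part (2) of that lemma also requires
that the odd part $b$ of $\delta u$ vanish, and likewise for $v$. Since
$\delta c_x$ has been shown to be odd, the even part of the equation
$\delta[u,c_x]=0$ is $bc_x-c_xb=0$. On the other hand $bc_x+c_xb\to0$ as
$x\to\infty$, because $b$ is a limit of odd local elements. Hence $b=0$.

\medskip
\noindent 2. \underline{\textbf{Equivalence without Dynamics}}

\smallskip
The group $\alpha_t$ enters only through Corollary \ref{cor:KMS}. Thus,
for every translation invariant $*$-derivation $\delta:\Ao\to\Al$, the
solutions of \eqref{eq:VP} are exactly the translation invariant states
satisfying the dKMS condition. The implication from dKMS to \eqref{eq:VP}
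in this generality is raised as a question in item 4 of the Discussion of
\cite{AM}. For the related approach through local stability, see
\cite{AM2}.

\medskip
\noindent 3. \underline{\textbf{Existence of Solutions}}

\smallskip
Let $\vp$ be a weak$*$ accumulation point of the states
$|C|^{-1}\sum_{x\in C}\psi_{\beta U(C)}\circ\tau_x$ along growing cubes
$C$. It is translation invariant. For $A\in\Al(J)$, the terms with
$x\in C_J$ are non-negative on $Q_\lambda(A)$, by \eqref{eq:EU} and Lemma
\ref{lem:mat}. The total weight of the other terms tends to $0$. So $\vp$
satisfies the dKMS condition and solves \eqref{eq:VP}. Since $D_I\ge0$, it
follows that $P(\beta\Phi)$ is the maximum of $s-\beta e_\Phi$, and that
the solutions of \eqref{eq:VP} are its maximizers.

\end{document}
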